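\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\mathsf{a}}
\renewcommand{\b}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\TV}[1]{\left\lVert #1\right\rVert_{\mathrm{TV}}}

\title[Product approximation for the open ASEP]{Sharp approximations for the open ASEP in the shock region: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmid and Yang recently proved that, in the high and low density phases of the shock region, the stationary measure of the open asymmetric simple exclusion process (ASEP) is exponentially close to a Bernoulli product measure away from one boundary. We give a short, self-contained proof. It rests on an exact recursion in the number of sites, which we verify by a computation on two sites. The recursion reduces the theorem to a first-order recurrence for the stationary current. The argument does not require Liggett's condition, and it identifies the optimal exponential rate.
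\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open ASEP is a basic example of a particle system kept out of equilibrium by two reservoirs. Its phase diagram goes back to Liggett \cite{Lig75}. In the high density phase, the right reservoir dictates the density, and the left reservoir should be felt only in a boundary layer of bounded width. The low density phase is the mirror image of this picture.

Schmid and Yang \cite[Theorem 1.6]{SY1} established a strong form of this statement in the shock region, under Liggett's condition on the rates. They start from Bryc's two-layer representation \cite{Bryc}, write its polynomial weights in terms of birth--death chains, and control these chains along the regeneration times of conditioned random walks.

The purpose of this article is to derive their theorem directly from the generator. We show that adding a site to the system amounts to appending an independent Bernoulli variable, up to an error that equals the relative finite-size correction to the current. The same computation gives a recurrence for this correction, from which its exponential decay follows.

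\subsection{The open ASEP}

Fix $q\in[0,1)$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$, and write $\llbracket m,n\rrbracket=[m,n]\cap\mathbb Z$. The open ASEP on $\llbracket1,N\rrbracket$ is the Markov chain on configurations $\tau\in\{0,1\}^N$ with the following transitions. On each bond, $10$ turns into $01$ at rate $1$, and $01$ turns into $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $N$ is emptied at rate $\beta$ and filled at rate $\delta$. The chain is irreducible, and $\mu_N$ denotes its stationary measure.

We use the customary parameters $\a,\b\ge0$ and $\cc,\dd\in(-1,0]$, which correspond bijectively to the rates through
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+\a)(1+\cc)},\qquad \gamma=-\a\cc\,\alpha,\qquad
\beta=\frac{1-q}{(1+\b)(1+\dd)},\qquad \delta=-\b\dd\,\beta .
\end{equation}
\emph{Liggett's condition} is the case $\cc=\dd=-q$, that is, $\gamma=q(1-\alpha)$ and $\delta=q(1-\beta)$. The \emph{high density phase} is $\b>\max(\a,1)$, and the \emph{low density phase} is $\a>\max(\b,1)$. The \emph{shock region} is $\a\b>1$, and the \emph{fan region} is $\a\b<1$.

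In stationarity, the net flows through the two boundaries agree. Their common value is the \emph{current}
\begin{equation}\label{eq:current}
J_N=\alpha\,\mu_N(\tau_1=0)-\gamma\,\mu_N(\tau_1=1)=\beta\,\mu_N(\tau_N=1)-\delta\,\mu_N(\tau_N=0).
\end{equation}
We write $\mu_N^{(\a,\b)}$ and $J_N(\a,\b)$ when $\a$ and $\b$ vary; the parameters $q,\cc,\dd$ are then held fixed. For $x\ge0$, let $\pi_x$ be the Bernoulli law on $\{0,1\}$ with mean $x/(1+x)$, and set
\[
j(x)=\frac{(1-q)x}{(1+x)^2}.
\]
The function $j$ is strictly decreasing on $[1,\infty)$. Hence, for $\b>\max(\a,1)$,
\begin{equation}\label{eq:theta}
\theta_*(\a,\b):=\frac{j(\b)}{j(\max(\a,q\b,1))}\in(0,1).
\end{equation}
Finally, $\ber_I(\rho)$ is the product measure of density $\rho$ on $\{0,1\}^I$, and $\TV{f}=\frac12\sum_\tau|f(\tau)|$ for a signed measure $f$.

\subsection{Statement of the main results}

Our main result is the following approximation theorem.

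\begin{theorem}\label{thm:main}
Assume $\a\b>1$. In each case below, there is a constant $C$, depending only on $q,\a,\b,\cc,\dd$ and $\theta$, such that the stated bound holds for all $N\ge m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\b>\max(\a,1)$ and $\theta_*(\a,\b)<\theta<1$, then
\begin{equation}\label{eq:HD}
\TV{\mu_N\big((\tau_i)_{i\in\llbracket m,N\rrbracket}\in\cdot\,\big)-\ber_{\llbracket m,N\rrbracket}\big(\b/(1+\b)\big)}\le C\theta^{m}.
\end{equation}
\item If $\a>\max(\b,1)$ and $\theta_*(\b,\a)<\theta<1$, then
\[
\TV{\mu_N\big((\tau_i)_{i\in\llbracket 1,m\rrbracket}\in\cdot\,\big)-\ber_{\llbracket 1,m\rrbracket}\big(1/(1+\a)\big)}\le C\theta^{N-m}.
\]
\end{enumerate}
\end{theorem}

Taking $\cc=\dd=-q$ and $\theta=(1+\theta_*)/2$ gives \cite[Theorem 1.6]{SY1}, with constants depending only on $q,\a,\b$. The proof is based on the next identity, which holds throughout the phase diagram. We set $\mu_0=1$, the unit mass on the empty configuration.

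\begin{theorem}\label{thm:recursion}
Assume $\b>0$, and define for $N\ge1$
\begin{equation}\label{eq:epsr}
\eps_N=1-\frac{J_N(\a,\b)}{j(\b)},\qquad r_N=\frac{J_N(\a,q\b)}{j(\b)}.
\end{equation}
Then, for all $N\ge1$,
\begin{gather}
\mu_N^{(\a,\b)}=(1-\eps_N)\,\mu_{N-1}^{(\a,\b)}\otimes\pi_{\b}+\eps_N\,\mu_{N-1}^{(\a,q\b)}\otimes\pi_{-\dd\b},\label{eq:rec}\\
\eps_{N+1}\,(\eps_N+r_N)=\eps_N.\label{eq:scalar}
\end{gather}
\end{theorem}

The number $\eps_N$ need not lie in $[0,1]$, so \eqref{eq:rec} is an identity between signed measures. It also yields a matching lower bound in Theorem~\ref{thm:main}, which we state for the high density phase.

\begin{proposition}\label{prop:sharp}
Assume $\a\b>1$ and $\b>\max(\a,1)$. Then $\eps_m>0$ for all $m\ge1$. There is a constant $C$, depending only on $q,\a,\b,\cc,\dd$, such that the left side of \eqref{eq:HD} lies in $[C^{-1}\eps_m,C\eps_m]$ for all $N\ge m\ge1$. Moreover, $\eps_{m+1}/\eps_m\to\theta_*(\a,\b)$ as $m\to\infty$.
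\end{proposition}

\subsection{Related work}

Recursions in the system size were introduced by Liggett \cite{Lig75}, and they underlie the matrix product ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Identity \eqref{eq:Liggett} below, which we obtain along the way, is their boundary relation.

The closest precursor of \eqref{eq:rec} is the theory of Bernoulli shock measures. When $q^k\a\b=1$ for an integer $k\ge0$, Mallick and Sandow \cite{MS} found finite-dimensional matrix products for $\mu_N$. These describe superpositions of product measures in which the fugacity changes by a factor $q$ across each shock; see Jafarpour and Masharian \cite{JM} and Sch\"utz \cite{Sch}. One may view \eqref{eq:rec} as a single step of this structure, with no arithmetic condition on $\a\b$. Our two-site computation is of the kind used for shock measures by Belitsky and Sch\"utz \cite{BS}. Recursions that multiply a boundary parameter by $q$ also occur in Cantini's study \cite{Can} of the stationary state with spectral parameters.

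Nestoridi and Schmid \cite{NS} combined shock measures with monotonicity in the boundary rates to obtain a product approximation in part of the shock region, for $\gamma=\delta=0$. We use monotonicity as well. The constant $\theta_*$ appears in Yang's bound \cite{Yang}, which covers intervals of length of order $N/\log N$ at the dominant boundary. The three possible values of the maximum in \eqref{eq:theta} correspond to the subphases that Sasamoto \cite{Sas} found in the density profile.

\subsection{Scope and perspective}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} answer the two questions that close \cite[Section 1.8]{SY1}, on removing Liggett's condition and on the optimal rate. The proof of Theorem~\ref{thm:main} takes no input from the literature beyond the basic coupling. The classical limit of the current is quoted only for the last assertion of Proposition~\ref{prop:sharp} and for Remark~\ref{rmk:fan}, which recovers the analogous bound of \cite{SY3} in the fan region.

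Bryc's polynomials play no role in our argument, and we neither use nor reprove the moment bounds for them in \cite[Proposition 1.5]{SY1}. For completeness, Appendix~\ref{app} contains a condensed proof of their birth--death characterization \cite[Theorem 1.4]{SY1}.

\subsection{Overview of the proof ideas}

Neither of the two tensor products in \eqref{eq:rec} needs to be stationary. However, by induction on $N$, the generator maps both to multiples of one and the same vector. A linear combination of them is therefore stationary, which is \eqref{eq:rec}, and comparing the two multiples gives \eqref{eq:scalar}.

In the high density phase, replacing $\b$ by $q\b$ raises the limiting current strictly above $j(\b)$. Thus $r_N$ is eventually bounded below by a constant larger than $1$, and \eqref{eq:scalar} forces $\eps_N$ to decay geometrically. The required bound on the current also comes from \eqref{eq:scalar}, since finitely many multiplications by $q$ lead out of the shock region. Summing the errors in \eqref{eq:rec} over the sites $m,\dots,N$ proves the theorem.

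\subsection{Outline of the paper}

Section~\ref{sec:rec} proves Theorem~\ref{thm:recursion}, and Section~\ref{sec:current} bounds the current from below. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:approx}. Section~\ref{sec:further} treats the optimal rate and the fan region.

\section{A recursion for the stationary measure}\label{sec:rec}

In this section, we prove Theorem~\ref{thm:recursion}. The parameters $q,\a,\cc$ and $s:=-\dd\in[0,1)$ are fixed. We write $L_N^x$, $\mu_N^x$ and $J_N(x)$ for the generator, the stationary measure and the current when the remaining parameter equals $x\ge0$. Signed measures are row vectors, so that $\mu_N^xL_N^x=0$. By irreducibility, every solution of $fL_N^x=0$ is a multiple of $\mu_N^x$. In particular, $\mu_N^x$ is continuous in $x\ge0$.

\subsection{A computation on two sites}

Let $e_0,e_1$ be the point masses on $\{0,1\}$, and put $\chi=e_1-e_0$ and $\omega=e_0\otimes e_1-e_1\otimes e_0$. Comparing the four entries shows that
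\begin{equation}\label{eq:omega}
\omega=g\otimes\chi-\chi\otimes g\qquad\text{for every probability measure $g$ on $\{0,1\}$.}
\end{equation}
For a signed measure $f$ on $\{0,1\}^N$, define the signed measure $R_xf$ on $\{0,1\}^{N-1}$ by
\[
(R_xf)(\tau)=\frac{1-q}{(1+x)(1-s)}\big(f(\tau,1)-sx\,f(\tau,0)\big).
\]
By \eqref{eq:rates}, this is the net flow into the right reservoir. So $R_x\mu_N^x$ has total mass $J_N(x)$, and the right reservoir contributes $-(R_xf)\otimes\chi$ to $fL_N^x$. On one site, $R_xf$ is a number, and
\begin{equation}\label{eq:R}
R_x\pi_x=j(x),\qquad R_x\pi_{sx}=0.
\end{equation}
The jumps across a bond send $g\otimes h$ to $[g,h]\,\omega$, where $[g,h]=g(1)h(0)-q\,g(0)h(1)$.

Now fix $\b>0$. To pass from $L_N^x$ to $L_{N+1}^{\b}$, we remove the reservoir at site $N$, add a bond, and attach a reservoir at site $N+1$. For $f$ on $\{0,1\}^N$ with $N\ge1$, and $h$ on $\{0,1\}$, this gives
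\begin{equation}\label{eq:glue}
(f\otimes h)L_{N+1}^{\b}=(fL_N^x)\otimes h+(\mathrm{id}\otimes\Delta_{x,h})f,
\end{equation}
where the linear map $\Delta_{x,h}$ acts on site $N$ and is defined by
\[
\Delta_{x,h}(g)=(R_xg)\,\chi\otimes h+[g,h]\,\omega-(R_{\b}h)\,g\otimes\chi .
\]
From here on, we abbreviate $\pi=\pi_{\b}$ and $\hpi=\pi_{s\b}$. These two measures are distinct.

\begin{lemma}\label{lem:two}
Let $\kappa=\frac{(1-s)(1+q\b)}{(1-q)(1+s\b)}$ and $\xi=\chi\otimes\hpi+\kappa\,\omega$. Then $\xi\ne0$, and for every signed measure $g$ on $\{0,1\}$,
\[
\Delta_{\b,\pi}(\pi)=0,\qquad \Delta_{\b,\pi}(\hpi)=-j(\b)\,\xi,\qquad \Delta_{q\b,\hpi}(g)=(R_{q\b}\,g)\,\xi .
\]
\end{lemma}

\begin{proof}
We have $\xi(0,0)=-\hpi(0)\ne0$. Directly from the definitions,
\[
[\pi,\pi]=j(\b),\qquad
[\hpi,\pi]=\frac{(s-q)\b}{(1+s\b)(1+\b)}=(1-\kappa)j(\b),\qquad
[g,\hpi]=\frac{g(1)-qs\b\,g(0)}{1+s\b}=\kappa\,R_{q\b}\,g .
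\]
Together with \eqref{eq:R} and \eqref{eq:omega}, these give
\begin{align*}
\Delta_{\b,\pi}(\pi)&=j(\b)\,(\chi\otimes\pi+\omega-\pi\otimes\chi)=0,\\
\Delta_{\b,\pi}(\hpi)&=j(\b)\,\big((1-\kappa)\omega-\hpi\otimes\chi\big)=-j(\b)\,\xi,\\
\Delta_{q\b,\hpi}(g)&=(R_{q\b}\,g)\,(\chi\otimes\hpi+\kappa\,\omega)=(R_{q\b}\,g)\,\xi.\qedhere
\end{align*}
\end{proof}

\subsection{Induction on the number of sites: Proof of Theorem~\ref{thm:recursion}}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
We show by induction on $N$ that, for every $\b>0$, identity \eqref{eq:rec} holds with \emph{some} real number $\eps_N$. For $N=1$ this is clear, because every probability measure on $\{0,1\}$ is an affine combination of $\pi$ and $\hpi$. Suppose that it holds for a given $N\ge1$.

\medskip\noindent\textbf{Step 1.} We first identify $\eps_N$. Applying $R_{\b}$ to \eqref{eq:rec} and using \eqref{eq:R} gives $R_{\b}\mu_N^{\b}=(1-\eps_N)j(\b)\mu_{N-1}^{\b}$. Comparing total masses, we see that $\eps_N$ is given by \eqref{eq:epsr}, and that
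\begin{equation}\label{eq:Liggett}
R_x\mu_N^x=J_N(x)\,\mu_{N-1}^x
\end{equation}
for all $x>0$. By continuity, \eqref{eq:Liggett} also holds for $x=0$, which is needed when $q=0$.

\medskip\noindent\textbf{Step 2.} We now add a site. Use \eqref{eq:glue} with $(f,x,h)=(\mu_N^{\b},\b,\pi)$ and with $(f,x,h)=(\mu_N^{q\b},q\b,\hpi)$. In both cases $fL_N^x=0$. Lemma~\ref{lem:two}, combined with \eqref{eq:rec} in the first case and with \eqref{eq:Liggett} in the second, yields
\begin{equation}\label{eq:images}
\begin{aligned}
(\mu_N^{\b}\otimes\pi)L_{N+1}^{\b}&=-j(\b)\,\eps_N\;\mu_{N-1}^{q\b}\otimes\xi,\\
(\mu_N^{q\b}\otimes\hpi)L_{N+1}^{\b}&=J_N(q\b)\;\mu_{N-1}^{q\b}\otimes\xi .
\end{aligned}
\end{equation}
The probability measures $\mu_N^{\b}\otimes\pi$ and $\mu_N^{q\b}\otimes\hpi$ are distinct, hence linearly independent, while their images in \eqref{eq:images} are linearly dependent. So their span contains a nonzero solution of $fL_{N+1}^{\b}=0$, and therefore it contains $\mu_{N+1}^{\b}$. The two coefficients of $\mu_{N+1}^{\b}$ sum to $1$, as all three measures have mass $1$. This is \eqref{eq:rec} for $N+1$, and the induction is complete.

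\medskip
Finally, apply $L_{N+1}^{\b}$ to \eqref{eq:rec} for $N+1$. Since $\xi\ne0$, we obtain from \eqref{eq:images} that
\[
(1-\eps_{N+1})\,j(\b)\,\eps_N=\eps_{N+1}\,J_N(q\b).
\]
Dividing by $j(\b)$ gives \eqref{eq:scalar}.
\end{proof}

\section{A lower bound on the current}\label{sec:current}

The goal of this section is to bound $J_N$ from below for large $N$. We begin with three standard facts; compare \cite{NS,Yang}.

\begin{lemma}\label{lem:standard}
For every $N\ge1$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Exchanging $(\a,\cc)$ with $(\b,\dd)$ replaces $\mu_N$ by the law of $(1-\tau_{N+1-i})_{i\in\llbracket1,N\rrbracket}$, and it leaves $J_N$ unchanged.
\item The measure $\mu_N^{(\a,\b)}$ is stochastically nondecreasing in $\b$. The current $J_N(\a,\b)$ is nonincreasing in $\a$ and in $\b$.
\item If $\a\b=1$, then $\mu_N=\pi_{\b}^{\otimes N}$ and $J_N=j(\b)$.
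\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) preserves the bulk dynamics and exchanges $(\alpha,\gamma)$ with $(\beta,\delta)$. It also exchanges the two expressions in \eqref{eq:current}.

For (ii), raising $\b$ lowers $\beta$ and does not lower $\delta$. Couple the two systems by using common clocks, plus extra exit clocks for the system with smaller $\b$ and extra entry clocks for the other one. This basic coupling preserves the coordinatewise order, so $\mu_N$ is stochastically nondecreasing in $\b$. The first expression in \eqref{eq:current} then shows that $J_N$ is nonincreasing in $\b$. The claim for $\a$ follows from (i).

For (iii), the net flow from the left reservoir into a site with law $\pi=\pi_{\b}$ is
\begin{equation}\label{eq:leftflow}
\alpha\,\pi(0)-\gamma\,\pi(1)=\frac{1+\a\b\cc}{1+\cc}\cdot\frac{1-q}{(1+\a)(1+\b)}.
\end{equation}
When $\a\b=1$, this equals $j(\b)=R_{\b}\pi$, so $\pi L_1^{\b}=0$. By \eqref{eq:glue} and $\Delta_{\b,\pi}(\pi)=0$, we get $\pi^{\otimes N}L_N^{\b}=0$ for all $N$.
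\end{proof}

If $\a\b\ge1$, parts (ii) and (iii) give $J_N(\a,\b)\le J_N(1/\b,\b)=j(\b)$. In other words,
\begin{equation}\label{eq:sign}
\eps_N\ge0\quad\text{for all $N\ge1$, whenever $\a\b\ge1$.}
\end{equation}
The next bound is one half of the classical limit \eqref{eq:limit}. We derive it from \eqref{eq:scalar}.

\begin{proposition}\label{prop:current}
For all $\a,\b\ge0$ and $\cc,\dd\in(-1,0]$, we have $\liminf_{N\to\infty}J_N(\a,\b)\ge j(\max(\a,\b,1))$.
\end{proposition}

\begin{proof}
We use induction on the least integer $k\ge0$ with $q^k\a\b\le1$, where $q^0=1$. By Lemma~\ref{lem:standard}(i), we may assume $\b\ge\a$.

Let $k=0$, and put $x=\max(\b,1)$. Then $\a\le1/x$ and $\b\le x$, so $J_N(\a,\b)\ge J_N(1/x,x)=j(x)$ by Lemma~\ref{lem:standard}.

Let $k\ge1$. Then $\a\b>1$ and $\b>1$, and it suffices to show that $\eps_N\to0$. The induction hypothesis applies to $(\a,q\b)$. Since $\max(\a,q\b,1)\le\b$, it gives $\liminf r_N\ge1$. Fix $r\in(0,1)$. By \eqref{eq:scalar} and \eqref{eq:sign}, for all large $N$,
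\[
0\le\eps_{N+1}\le\frac{\eps_N}{\eps_N+r}\le1 .
\]
The map $t\mapsto t/(t+r)$ is continuous and increasing on $[0,\infty)$, so $\ell=\limsup\eps_N$ satisfies $\ell\le\ell/(\ell+r)$. Hence $\ell\le1-r$. Letting $r\uparrow1$ gives $\ell=0$.
\end{proof}

\section{Approximation of the stationary measure: Proof of Theorem~\ref{thm:main}}\label{sec:approx}

We now combine the recursion with the bound on the current.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider case (i). Proposition~\ref{prop:current}, applied to $(\a,q\b)$, gives $\liminf r_N\ge1/\theta_*(\a,\b)>1/\theta$. By \eqref{eq:scalar} and \eqref{eq:sign}, there is an $N_0$, depending only on $q,\a,\b,\cc,\dd,\theta$, such that
\begin{equation}\label{eq:decay}
0\le\eps_{N+1}=\frac{\eps_N}{\eps_N+r_N}\le\theta\,\eps_N\qquad\text{for all }N\ge N_0 .
\end{equation}
Hence there is a constant $C_0$ with $|\eps_k|\le C_0\theta^k$ for all $k\ge1$.

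By \eqref{eq:rec}, the signed measure $\mu_k-\mu_{k-1}\otimes\pi$ is $\eps_k$ times a difference of two probability measures, so its norm is at most $|\eps_k|$. Tensoring with $\pi$ does not change the norm. Telescoping therefore gives
\begin{equation}\label{eq:telescope}
\TV{\mu_N-\mu_{m-1}\otimes\pi^{\otimes(N-m+1)}}
\le\sum_{k=m}^N\TV{\mu_k-\mu_{k-1}\otimes\pi}
\le\sum_{k=m}^N|\eps_k|\le\frac{C_0}{1-\theta}\,\theta^m .
\end{equation}
Taking marginals on $\llbracket m,N\rrbracket$ proves (i).

The symmetry in Lemma~\ref{lem:standard}(i) exchanges the two phases. It maps $\llbracket1,m\rrbracket$ to $\llbracket N-m+1,N\rrbracket$, and the density $1/(1+\a)$ to $\a/(1+\a)$. Thus (ii) follows from (i).
\end{proof}

\section{Further consequences of the recursion}\label{sec:further}

In this section, we use the known limit of the current: for all rates as in \eqref{eq:rates},
\begin{equation}\label{eq:limit}
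\lim_{N\to\infty}J_N(\a,\b)=j(\max(\a,\b,1)).
\end{equation}
See Sandow \cite{San} and Uchiyama, Sasamoto and Wadati \cite{USW}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $\eps_1=0$, then $\mu_1=\pi$ and $J_1=j(\b)$. This is impossible: since $\a\b>1$ and $\cc\le0$, the flow \eqref{eq:leftflow} is at most $\frac{1-q}{(1+\a)(1+\b)}<j(\b)$. So $\eps_1\ne0$, and \eqref{eq:scalar} and \eqref{eq:sign} show that $\eps_m>0$ for all $m$. By \eqref{eq:decay} with $\theta=(1+\theta_*)/2$, we then have $\sum_{k\ge m}\eps_k\le C\eps_m$ for all $m\ge1$. With \eqref{eq:telescope}, this gives the upper bound.

For the lower bound, we look at site $m$ alone. By \eqref{eq:rec} and Lemma~\ref{lem:standard}(ii), for $N>m$,
\[
\mu_N^{\b}(\tau_m=1)-\mu_{N-1}^{\b}(\tau_m=1)
=\eps_N\big(\mu_{N-1}^{q\b}(\tau_m=1)-\mu_{N-1}^{\b}(\tau_m=1)\big)\le0 .
\]
Using \eqref{eq:rec} once more, we get for all $N\ge m$
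\[
\pi(1)-\mu_N^{\b}(\tau_m=1)\ge\pi(1)-\mu_m^{\b}(\tau_m=1)=\big(\pi(1)-\hpi(1)\big)\,\eps_m ,
\]
and $\pi(1)>\hpi(1)$. Finally, $\eps_m\to0$, and $r_m\to1/\theta_*(\a,\b)$ by \eqref{eq:limit}. Hence $\eps_{m+1}/\eps_m=1/(\eps_m+r_m)\to\theta_*(\a,\b)$.
\end{proof}

\begin{remark}\label{rmk:fan}
Given \eqref{eq:limit}, the assumption $\a\b>1$ can be dropped from Theorem~\ref{thm:main}. Indeed, \eqref{eq:limit} gives $\eps_N+r_N\to1/\theta_*(\a,\b)$ in the whole high density phase. By \eqref{eq:scalar}, we get $|\eps_{N+1}|\le\theta|\eps_N|$ for large $N$, and \eqref{eq:telescope} applies unchanged. For $\a\b<1$, this recovers \cite[Theorem 1.6]{SY3}.
\end{remark}

\appendix

\section{The birth--death characterization of the Bryc polynomials}\label{app}

This appendix is independent of the rest of the article. It proves \cite[Theorem 1.4]{SY1} by the computation of \cite[Section 2]{SY1}, shortened by merging its two cases into one.

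Let $q\in(0,1)$ and $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. Define $(\mathcal Ef)(z)=(f(z)-qf(qz))/(1-q)$. The Jackson derivative is then $\mathcal Df=\mathcal E[z^{-1}f]$. Given a composition $\sigma=(\sigma_0,\dots,\sigma_r)$ of $N+1$, let $\mathsf S(i)=1$ if $i\in\{\sigma_r,\sigma_r+\sigma_{r-1},\dots,\sigma_r+\dots+\sigma_1\}$, and $\mathsf S(i)=0$ otherwise. With $T_if=\mathcal E[z^{-\mathsf S(i)}f]$, the Bryc polynomial is
\[
W_\sigma(z)=\frac{(1-q)^{N+1}}{(q;q)_{N+1}}\,(z;q)_{N+2}\;T_N\cdots T_1\mathcal D\Big[\frac1{1-z}\Big].
\]
The chain of \cite[Definition 1.2]{SY1} starts at $X(1)=0$ and moves as follows. Given $k=X(i)-\mathsf S(i)$, it sets $X(i+1)=k$ with probability $(1-q^{k+1})/(1-q^{i+1})$, and $X(i+1)=k+1$ otherwise.

\begin{proposition}[{\cite[Theorem 1.4]{SY1}}]
We have $W_\sigma(z)=\mathbb E\big[z^{X(N+1)}\big]$.
\end{proposition}

\begin{proof}
For every integer $k$,
\[
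\mathcal E\Big[\frac{z^k}{(z;q)_{i+1}}\Big]=\frac{(1-q^{k+1})z^k+(q^{k+1}-q^{i+1})z^{k+1}}{(1-q)\,(z;q)_{i+2}} .
\]
Averaging over $k=X(i)-\mathsf S(i)$ shows that $G_i=\mathbb E[z^{X(i)}]/(z;q)_{i+1}$ satisfies $T_iG_i=\frac{1-q^{i+1}}{1-q}\,G_{i+1}$. Since $\mathcal D[1/(1-z)]=1/(z;q)_2=G_1$, the claim follows by iteration.
\end{proof}

For $q=0$, the polynomial $W_\sigma$ is defined to be $1$ and the chain stays at $0$, so the identity is trivial.

\begin{thebibliography}{99}

\bibitem{BS} V.~Belitsky and G.~M.~Sch\"utz. Diffusion and scattering of shocks in the partially asymmetric simple exclusion process. \emph{Electron. J. Probab.} 7 (2002), 1--21.

\bibitem{Bryc} W.~Bryc. Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 22 (2025), 131--148.

\bibitem{Can} L.~Cantini. Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials. \emph{Ann. Henri Poincar\'e} 18 (2017). arXiv:1506.00284.

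\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26 (1993), 1493.

\bibitem{JM} F.~H.~Jafarpour and S.~R.~Masharian. Matrix product steady states as superposition of product shock measures in 1D driven systems. \emph{J. Stat. Mech.} (2007), P10013.

\bibitem{Lig75} T.~M.~Liggett. Ergodic theorems for the asymmetric simple exclusion process. \emph{Trans. Amer. Math. Soc.} 213 (1975), 237--261.

\bibitem{MS} K.~Mallick and S.~Sandow. Finite-dimensional representations of the quadratic algebra: applications to the exclusion process. \emph{J. Phys. A} 30 (1997), 4513.

\bibitem{NS} E.~Nestoridi and D.~Schmid. Approximating the stationary distribution of the ASEP with open boundaries. \emph{Comm. Math. Phys.} 405 (2024), 176.

\bibitem{San} S.~Sandow. Partially asymmetric exclusion process with open boundaries. \emph{Phys. Rev. E} 50 (1994), 2660.

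\bibitem{Sas} T.~Sasamoto. Density profile of the one-dimensional partially asymmetric simple exclusion process with open boundaries. \emph{J. Phys. Soc. Jpn.} 69 (2000), 1055--1067.

\bibitem{SY1} D.~Schmid and Z.~Yang. Sharp approximations for the stationary measures of the open ASEP I: The shock region. arXiv:2610.37639 (2026).

\bibitem{SY3} D.~Schmid and Z.~Yang. Sharp approximations for the stationary measures of the open ASEP III: The fan region. arXiv:2610.37620 (2026).

\bibitem{Sch} G.~M.~Sch\"utz. A reverse duality for the ASEP with open boundaries. arXiv:2211.02844 (2022).

\bibitem{USW} M.~Uchiyama, T.~Sasamoto and M.~Wadati. Asymmetric simple exclusion process with open boundaries and Askey--Wilson polynomials. \emph{J. Phys. A} 37 (2004), 4985.

\bibitem{Yang} Z.~Yang. Limits of open ASEP stationary measures near a boundary. \emph{Ann. Appl. Probab.} 35 (2025), 3242--3270.

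\end{thebibliography}

\end{document}
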